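\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cl}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\title[Monotonically Lindel\"of spaces]{On the size of monotonically Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that monotonically Lindel\"of $T_1$ spaces have weight at most continuum, and that the
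regular ones have cardinality at most $2^{\aleph_1}$. Whether the latter bound can be lowered
to the continuum is independent of ZFC. So is the existence of a countable regular nonmetrizable
monotonically Lindel\"of space: Levy and Matveev obtained one from the Continuum Hypothesis,
and we show that there is none under the Open Coloring Axiom.
\end{abstract}

\maketitle

\section{Bounding the weight}

All spaces are $T_1$, and $\fc=2^{\aleph_0}$. The partition relation and the facts about
elementary submodels that we use are collected in the appendix.

For a set $V$ and a family $\cB$, we write $V\prec\cB$ if $V$ is included in a member of $\cB$.
A family $\cA$ \emph{refines} $\cB$ if $V\prec\cB$ for all $V\in\cA$.

\begin{defn}[Matveev, see \cite{BLM}]
A space is \emph{monotonically Lindel\"of} if one can assign to each open cover $\cU$ a countable
open cover $r(\cU)$ refining $\cU$, in such a way that $r(\cU)$ refines $r(\cV)$ whenever $\cU$
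refines $\cV$. We call $r$ a \emph{monotone operator}.
\end{defn}

Second countable spaces are monotonically Lindel\"of, and so are separable generalized ordered
spaces \cite{BLM}. Further examples are in \cite{LM07}. Levy and Matveev \cite{LMQ} published a
list of questions about this class, including questions on its cardinal functions.\footnote{The
wording of the problems in the present paper is ours.}
Lindel\"of spaces can have arbitrarily large weight, and the basic issue is whether
monotonicity prevents this.

\begin{prob}\label{pr:size}
Must a monotonically Lindel\"of space have weight at most $\fc$? Must a regular one have
cardinality at most $\fc$?
\end{prob}

The closest earlier results that we know of concern special classes of spaces.
Gruenhage \cite{Gr} proved that compact Hausdorff monotonically Lindel\"of spaces are first
countable. By Arhangel'ski\u\i's Theorem, both answers are then positive for these spaces.
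Xu and Shi \cite{XS}, answering Question 51 of \cite{LMQ}, proved that monotonically Lindel\"of
generalized ordered spaces have character at most $\aleph_1$.
We are not aware of an earlier bound on the weight or the cardinality in general.

We answer the first part of Problem \ref{pr:size} in this section, and the second part in the
next one. Throughout both sections, $r$ denotes a monotone operator for the space $X$.
Applying $r$ to a union of covers, as in the next lemma, is a familiar device in this subject
(cf.\ \cite{BLM, Gr}).

\begin{lem}\label{union}
Let $I$ be a set of ordinals of order type $\omega_1$. For $\alpha\in I$, let $\cU_\alpha$ be an
open cover of $X$ and let $V_\alpha\in r(\cU_\alpha)$. Then there are $\alpha<\beta$ in $I$ with
$V_\beta\prec\cU_\alpha$.
\end{lem}
\begin{proof}
Let $\cW=\bigcup_{\alpha\in I}\cU_\alpha$. As $r(\cW)$ is countable, it refines
$\bigcup_{\alpha\in J}\cU_\alpha$ for some countable $J\sub I$. Take $\beta\in I$ above $J$.
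Since $\cU_\beta$ refines $\cW$, we have $V_\beta\prec r(\cW)$. Hence $V_\beta\prec\cU_\alpha$ for
some $\alpha\in J$.
\end{proof}

In a sequence of length $\fc^+$, much more can be arranged.

\begin{lem}\label{chain}
Let $\cU_\alpha$, $\alpha<\fc^+$, be open covers of $X$. There is $S\sub\fc^+$ of cardinality
$\fc^+$ such that $r(\cU_\beta)$ refines $\cU_\alpha$ for all $\alpha<\beta$ in $S$.
\end{lem}
\begin{proof}
Enumerate $r(\cU_\beta)=\{V_{\beta,n} : 0<n<\omega\}$, allowing repetitions.
For $\alpha<\beta$, give $\{\alpha,\beta\}$ the color $0$ if $r(\cU_\beta)$ refines $\cU_\alpha$.
Otherwise, its color is the least $n$ with $V_{\beta,n}\not\prec\cU_\alpha$.
For $n>0$, Lemma \ref{union} applied to the sets $V_{\beta,n}$ shows that no set of order type
$\omega_1$ is homogeneous of color $n$. By the Erd\H{o}s--Rado Theorem \ref{ER}, some set of
cardinality $\fc^+$ is homogeneous of color $0$.
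\end{proof}

\begin{lem}\label{mutual}
For $\alpha<\fc^+$, let $U_\alpha\sub X$ be open and let $x_\alpha\in U_\alpha$. There is
$T\sub\fc^+$ of cardinality $\fc^+$ such that $x_\alpha\in U_\beta$ for all $\alpha,\beta\in T$.
\end{lem}
\begin{proof}
Apply Lemma \ref{chain} to the covers $\cU_\alpha=\{U_\alpha, X\sm\{x_\alpha\}\}$, and let $S$ be
the resulting set. Give a pair $\{\alpha,\beta\}\sub S$ the color $0$ if $x_\alpha\in U_\beta$ and
$x_\beta\in U_\alpha$, and the color $1$ otherwise. By Theorem \ref{ER}, it is enough to find a
pair of color $0$ in each $H\sub S$ of order type $\omega_1$.

As $\fc^+$ is regular and greater than $\omega_1$, there is $\gamma\in S$ above $H$.
The cover $r(\cU_\gamma)$ is countable, so there are $W\in r(\cU_\gamma)$ and distinct
$\alpha,\beta\in H$ with $x_\alpha,x_\beta\in W$. Since $W\prec\cU_\alpha$ and $x_\alpha\in W$, we
have $W\sub U_\alpha$. Likewise, $W\sub U_\beta$. Thus $\{\alpha,\beta\}$ has color $0$.
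\end{proof}

\begin{thm}\label{weight}
Every monotonically Lindel\"of space has weight at most $\fc$.
\end{thm}
\begin{proof}
Assume that $w(X)>\fc$. We choose points $x_\beta$ and open sets $U_\beta,V_\beta$ by recursion on
$\beta<\fc^+$. At stage $\beta$, the family $\{V_\alpha : \alpha<\beta\}$ is too small to be a
base. Hence there are an open set $U_\beta$ and a point $x_\beta\in U_\beta$ such that
\begin{equation}\label{eq:new}
\text{no $\alpha<\beta$ satisfies } x_\beta\in V_\alpha\sub U_\beta.
\end{equation}
Let $\cU_\beta=\{U_\beta,X\sm\{x_\beta\}\}$, and pick $V_\beta\in r(\cU_\beta)$ containing
$x_\beta$.

Thin the sequence out, first by Lemma \ref{chain}, and then by Lemma \ref{mutual} for the pairs
$(x_\beta,V_\beta)$. Reindex what remains, in increasing order, by $\fc^+$.
Then \eqref{eq:new} still holds, and for all $\alpha<\beta$ we have
\[
V_\beta\prec\cU_\alpha,\qquad x_\alpha\in V_\beta,\qquad x_\beta\in V_\alpha.
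\]
The first two relations imply that $V_\beta\sub U_\alpha$. The third, together with
\eqref{eq:new}, implies that $V_\alpha\not\sub U_\beta$.

For each $\alpha$, pick $d_\alpha\in V_\alpha\sm U_{\alpha+1}$. If $\beta>\alpha+1$, then
$V_\beta\sub U_{\alpha+1}$, and so $d_\alpha\notin V_\beta$. This contradicts Lemma \ref{mutual}
for the pairs $(d_\alpha,V_\alpha)$.
\end{proof}

The bound is attained by the Sorgenfrey line, which is monotonically Lindel\"of \cite{BLM}.

\section{Counting points with elementary submodels}

By itself, Theorem \ref{weight} bounds the cardinality only by $2^{\fc}$. To do better, we bound
the pseudocharacter. Below, a \emph{model} is an elementary submodel of $H_\theta$, for a large
enough regular $\theta$, having $X$, its topology, and $r$ as elements. No closure properties are
required of it.

\begin{lem}\label{model}
Let $X$ be regular and monotonically Lindel\"of, let $M$ be a model, and let $\cO\in M$ be a
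family of open sets. Then
\[
\cl{X\cap M}\cap\bigcup\cO\sub\bigcup(\cO\cap M).
\]
\end{lem}
\begin{proof}
Assume that $x\in\cl{X\cap M}$ and $x\in U\in\cO$. Take an open set $O$ with
$x\in O\sub\cl{O}\sub U$, and let $\cU=\{U,X\sm\cl{O}\}$. Pick $V\in r(\cU)$ containing $x$, and a
point $d\in V\cap O\cap M$.

The family $\cW=\cO\cup\{X\sm\{d\}\}$ is an open cover of $X$, it belongs to $M$, and $\cU$ refines
it. Thus $V\sub W$ for some $W\in r(\cW)$. As $r(\cW)$ is a countable element of $M$, we have
$W\in M$. Since $d\in W$ and $W\prec\cW$, the set $W$ is included in a member of $\cO$. By
elementarity, it is included in a member of $\cO\cap M$, and that member contains $x$.
\end{proof}

\begin{thm}\label{psi}
In a regular monotonically Lindel\"of space, every singleton is the intersection of at most
$\aleph_1$ open sets.
\end{thm}
\begin{proof}
Assume that this fails for $p\in X$. Then we can construct a continuous increasing chain of models
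$M_\alpha$, $\alpha<\omega_2$, each of cardinality $\aleph_1$ and containing $p$, together with
points $y_\alpha\in (X\cap M_{\alpha+1})\sm\{p\}$, such that $y_\alpha$ lies in every open
neighborhood of $p$ that belongs to $M_\alpha$. For each $\alpha$, let
\[
\cU_\alpha=\{X\sm\{p\},\ X\sm\{y_\alpha\}\},
\]
and pick $V_\alpha\in r(\cU_\alpha)$ containing $p$. Let $\cO$ be the family of all open sets whose
closure misses $p$. Then $\cO\in M_0$ and $\bigcup\cO=X\sm\{p\}$.

Fix $\delta<\omega_2$ of cofinality $\omega_1$. By Lemma \ref{model}, the closed set
$F=\cl{X\cap M_\delta}\sm V_\delta$ is covered by $\cO\cap M_\delta$. As $X$ is Lindel\"of,
countably many of these sets suffice. Thus there is $\beta(\delta)<\delta$ such that $F$ is covered
by $\cO\cap M_{\beta(\delta)}$.

Let $\beta(\delta)\le\alpha<\delta$. For each $O\in\cO\cap M_{\beta(\delta)}$, the set
$X\sm\cl{O}$ is a neighborhood of $p$ belonging to $M_\alpha$, so it contains $y_\alpha$. Hence
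$y_\alpha\notin F$. Since $y_\alpha\in X\cap M_\delta$, it follows that $y_\alpha\in V_\delta$.

By Fodor's Lemma, $\beta(\delta)$ takes a constant value on a stationary set $S$. For
$\alpha<\delta$ in $S$, this value is smaller than $\alpha$. Thus $V_\delta$ contains both $p$ and
$y_\alpha$, that is, $V_\delta\not\prec\cU_\alpha$. The first $\omega_1$ elements of $S$ now
contradict Lemma \ref{union}.
\end{proof}

One cannot replace $\aleph_1$ by $\aleph_0$. Let $\omega_1\cup\{\infty\}$ be the one-point
Lindel\"ofication of the discrete space $\omega_1$. Given an open cover $\cU$, take the least
$\alpha$ with $[\alpha,\omega_1)\cup\{\infty\}\prec\cU$. This set and the singletons below $\alpha$
form a cover $r(\cU)$, and $r$ is monotone.

\begin{cor}\label{card}
Every regular monotonically Lindel\"of space has cardinality at most $2^{\aleph_1}$.
\end{cor}
\begin{proof}
Fix a base of cardinality at most $\fc$. By Theorem \ref{psi}, each singleton is the intersection of
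at most $\aleph_1$ members of this base. Hence $|X|\le\fc^{\aleph_1}=2^{\aleph_1}$.
\end{proof}

A \emph{Kurepa tree} is a tree of height $\omega_1$ with countable levels and at least $\aleph_2$
cofinal branches. It has \emph{no Aronszajn subtree} if each uncountable downward closed subset
includes a cofinal branch. Jensen proved that, if $V=L$, there is a Kurepa tree with no Aronszajn
subtree (see \cite{De}). Juh\'asz and Weiss \cite{JW} showed that such a tree yields a Lindel\"of
space. We only need to check that the natural refinements in that space are monotone.

\begin{exam}\label{kurepa}
If $V=L$, there is a zero-dimensional monotonically Lindel\"of space of cardinality
$2^{\aleph_1}>\fc$.
\end{exam}
\begin{proof}
Let $T$ be a Kurepa tree with no Aronszajn subtree. Let $X$ be the set of its cofinal branches,
with basic open sets $[t]=\{b\in X : t\in b\}$ for $t\in T$. These sets are clopen and separate
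points, and $|X|=\aleph_2=2^{\aleph_1}$.

For an open cover $\cU$, the set $S(\cU)=\{t\in T : [t]\not\prec\cU\}$ is downward closed and
includes no cofinal branch. It is therefore countable, and lies below some level $\alpha$.
The minimal nodes of $T\sm S(\cU)$ have height at most $\alpha$, so there are countably many of
them, and every cofinal branch contains one. Let $r(\cU)$ consist of the sets $[t]$ for these
nodes $t$.

If $\cU$ refines $\cV$, then $S(\cV)\sub S(\cU)$. Each minimal node outside $S(\cU)$ then extends,
or equals, a minimal node outside $S(\cV)$. Thus $r(\cU)$ refines $r(\cV)$.
\end{proof}

This completes the solution of Problem \ref{pr:size}.

\begin{cor}
The assertion that all regular monotonically Lindel\"of spaces have cardinality at most $\fc$ is
independent of ZFC. It holds if $2^{\aleph_0}=2^{\aleph_1}$, and fails if $V=L$.\qed
\end{cor}

\begin{prob}
Is it consistent with the Continuum Hypothesis that all regular monotonically Lindel\"of spaces
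have cardinality at most $\fc$?
\end{prob}

\section{Countable spaces and open colorings}

For countable spaces, the question is whether the weight can be uncountable at all.

\begin{thm}[Levy--Matveev \cite{LM08}]
Under the Continuum Hypothesis, there is a countable monotonically Lindel\"of space that is not
second countable.
\end{thm}

\begin{prob}[cf.\ \cite{LM08}]\label{pr:ctbl}
Is it consistent that all countable regular monotonically Lindel\"of spaces are metrizable?
\end{prob}

We give a positive answer, which applies to all regular spaces with a countable network.

\begin{defn}[Todorcevic \cite{To}]
The \emph{Open Coloring Axiom} (OCA) is the following assertion. Let $P$ be a separable metrizable
space, and consider a graph on $P$ whose adjacency relation is open in $P^2$. Then either there is
an uncountable set of pairwise adjacent points, or $P$ is a countable union of sets, each
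containing no two adjacent points.
\end{defn}

OCA is consistent relative to ZFC, and follows from the Proper Forcing Axiom \cite[Chapter 8]{To}.
The next lemma is a variation on Baumgartner's theorem \cite{Ba} that, consistently, every
uncountable subset of $P(\omega)$ includes an uncountable chain or antichain. We need a version
for pairs of sets, since a monotone operator only compares a shrinking of one set with another
set.

\begin{lem}[OCA]\label{pairs}
Let $D$ be countable, and let $P$ be a family of pairs $(A,B)$ with $A\sub B\sub D$. Assume that
each uncountable subfamily of $P$ contains distinct pairs $(A,B)$ and $(A',B')$ with $A'\sub B$.
Then there is a countable $Q\sub P$ such that, for each $(A,B)\in P$, some $(A',B')\in Q$ satisfies
$A'\sub B$.
\end{lem}
\begin{proof}
View $P$ as a subspace of $2^D\times 2^D$. Declare $(A,B)$ and $(A',B')$ adjacent if
$A\not\sub B'$ and $A'\not\sub B$. This relation is symmetric, irreflexive, and open. By
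assumption, no uncountable set consists of pairwise adjacent points. Thus $P=\bigcup_n P_n$, where
no two points of the same $P_n$ are adjacent. It suffices to find a set $Q$ for each $P_n$.

Let $Q_n$ be a countable dense subset of $P_n$. If $Q_n$ is not as required, there is
$(A,B)\in P_n$ such that $A'\not\sub B$ for all $(A',B')\in Q_n$. As $(A,B)$ is adjacent to no point
of $Q_n$, we have $A\sub B'$ for all $(A',B')\in Q_n$. The condition $A\sub B'$ is closed, so it
holds for all $(A',B')\in P_n$. Then the singleton $\{(A,B)\}$ is as required.
\end{proof}

\begin{thm}[OCA]\label{oca}
Every separable regular monotonically Lindel\"of space is first countable, and its weight equals
its network weight.
\end{thm}
\begin{proof}
Let $r$ be a monotone operator for $X$, and let $D\sub X$ be countable and dense. Let $I$ be the
set of pairs $i=(x_i,U_i)$, where $U_i$ is an open neighborhood of $x_i$. For $i\in I$, choose an
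open set $O_i$ with $x_i\in O_i\sub\cl{O_i}\sub U_i$. Let $\cU_i=\{U_i,X\sm\cl{O_i}\}$, and pick
$V_i\in r(\cU_i)$ containing $x_i$. Then $V_i\sub U_i$.

Fix a nonempty set $N\sub X$, and let
\[
I_N=\{i\in I : N\sub V_i\cap O_i\},\qquad P=\{(V_i\cap D,\ U_i\cap D) : i\in I_N\}.
\]
If $i,j\in I_N$, then $V_j$ meets $O_i$. Hence $V_j\prec\cU_i$ implies $V_j\sub U_i$. Given
$\aleph_1$ distinct members of $P$, choose an index in $I_N$ for each, and apply Lemma \ref{union}.
We obtain two of these indices, $i\ne j$, with $V_j\sub U_i$. So $P$ satisfies the hypothesis of
Lemma \ref{pairs}.

It follows that there is a countable family $\cB_N\sub\{V_j : j\in I_N\}$ such that, for each
$i\in I_N$, some $V\in\cB_N$ satisfies $V\cap D\sub U_i$. Since $V$ is open and $D$ is dense,
\begin{equation}\label{eq:base}
N\sub V\sub\cl{V\cap D}\sub\cl{U_i}.
\end{equation}

Now let $G$ be an open neighborhood of a point $x$. By regularity, there is $i\in I$ with $x_i=x$
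and $\cl{U_i}\sub G$. Whenever $x\in N\sub V_i\cap O_i$, we have $i\in I_N$, and \eqref{eq:base}
provides $V\in\cB_N$ with $x\in V\sub G$. Taking $N=\{x\}$, we see that $\cB_{\{x\}}$ is a countable
base at $x$. If $\cN$ is a network of nonempty sets, we may take $N\in\cN$ instead. Thus
$\bigcup_{N\in\cN}\cB_N$ is a base for $X$.
\end{proof}

\begin{cor}[OCA]\label{metr}
The following monotonically Lindel\"of spaces are metrizable:
\begin{enumerate}
\item regular spaces with a countable network, and in particular countable regular spaces;
\item separable topological groups.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the space is separable, and thus second countable by Theorem \ref{oca}. Apply Urysohn's
Metrization Theorem. In (2), the group is regular, and thus first countable. Apply the
Birkhoff--Kakutani Theorem.
\end{proof}

The Sorgenfrey line shows that separability alone does not give metrizability.

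A space is \emph{monotonically meta-Lindel\"of} if it has a monotone operator whose values are
point-countable open covers, rather than countable ones \cite{GS}. In a separable space,
point-countable open families are countable. Hence Theorem \ref{oca} and Corollary \ref{metr} hold
for this wider class, too. For point-finite covers, Chase and Gruenhage \cite{CG} proved in ZFC
that separable regular monotonically metacompact spaces are metrizable.

\section{Groups built from towers}

Theorem \ref{psi} and the theorem of Xu and Shi suggest that the character of a regular
monotonically Lindel\"of space might always be at most $\aleph_1$. We show that this is not
provable, even for countable groups. As usual, $a\sub^* b$ means that $a\sm b$ is finite.

\begin{defn}
Let $\kappa$ be an uncountable regular cardinal. A \emph{Suslin $\kappa$-tower} is a sequence
$(a_\alpha)_{\alpha<\kappa}$ of infinite subsets of $\omega$ such that:
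\begin{enumerate}
\item if $\alpha<\beta$, then $a_\beta\sub^* a_\alpha$ and $a_\alpha\sm a_\beta$ is infinite;
\item each $A\sub\kappa$ of order type $\omega_1$ contains $\alpha<\beta$ with
$a_\beta\sub a_\alpha$.
\end{enumerate}
\end{defn}

The name is taken from Borodulin-Nadzieja and Chodounsk\'y \cite{BC}, who study the complementary,
increasing sequences. The idea of obtaining monotone operators from towers is due to Levy and
Matveev \cite{LM08}. We combine it with a standard group topology on the finite subsets of
$\omega$.

\begin{prop}\label{group}
If there is a Suslin $\kappa$-tower, then there is a countable monotonically Lindel\"of topological
group of character $\kappa$.
\end{prop}
\begin{proof}
Let $G=[\omega]^{<\omega}$, with symmetric difference as addition. The subgroups
\[
H_{\alpha,n}=[a_\alpha\sm n]^{<\omega}\qquad(\alpha<\kappa,\ n<\omega)
\]
form a filter base with trivial intersection. They are therefore a base at the neutral element for
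a Hausdorff group topology. If $\alpha<\beta$, then $H_{\alpha,n}\not\sub H_{\beta,0}$ for all $n$.
As $\kappa$ is regular, the character of $G$ is $\kappa$.

For $A\sub\kappa$, let $A'$ be the set of those $\beta\in A$ for which no $\alpha\in A\cap\beta$
satisfies $a_\beta\sub a_\alpha$. By (2), $A'$ is countable. For each $\beta\in A$, the least
$\alpha\in A$ with $a_\beta\sub a_\alpha$ belongs to $A'$.

Given an open cover $\cU$, let $A_{g,n}(\cU)=\{\alpha : g+H_{\alpha,n}\prec\cU\}$ for $g\in G$ and
$n<\omega$, and define
\[
r(\cU)=\{g+H_{\alpha,n} : g\in G,\ n<\omega,\ \alpha\in A_{g,n}(\cU)'\}.
\]
This is a countable open family refining $\cU$. By the previous paragraph, for all $g,\beta,n$,
\[
g+H_{\beta,n}\prec\cU\quad\text{implies}\quad g+H_{\beta,n}\prec r(\cU).
\]
In particular, $r(\cU)$ covers $G$. If $\cU$ refines $\cV$, the same implication for $\cV$ shows
that $r(\cU)$ refines $r(\cV)$.
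\end{proof}

Recall that $\fb$ is the least cardinality of a subset of $\omega^\omega$ that is unbounded with
respect to eventual dominance. The next lemma is known, and we include its short proof.

\begin{lem}[Todorcevic \cite{To}, see also \cite{BC}]\label{tower}
If $\fb=\aleph_1$, there is a Suslin $\omega_1$-tower.
\end{lem}
\begin{proof}
Let $(f_\alpha)_{\alpha<\omega_1}$ be unbounded and increasing with respect to eventual dominance.
Recursively choose sets $a_\alpha$ satisfying (1), such that the increasing enumeration of
$a_\alpha$ dominates $f_\alpha$. Then the enumerations of any uncountably many of these sets form
an unbounded family.

Let $A\sub\omega_1$ be uncountable. Take a countable $A_0\sub A$ such that each finite set included
in some $a_\beta$ with $\beta\in A$ is included in some $a_\alpha$ with $\alpha\in A_0$. Fix
$\delta<\omega_1$ above $A_0$. There are $m$ and an uncountable $A_1\sub A\sm\delta$ such that
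$a_\beta\sm m\sub a_\delta$ for all $\beta\in A_1$.

The enumerations of the members of a compact family of infinite sets are pointwise bounded. Hence
the closure of $\{a_\beta : \beta\in A_1\}$ in $2^\omega$ contains a finite set $s$. That is, for
each $n$ with $s\sub n$, there is $\beta\in A_1$ with $a_\beta\cap n=s$. In particular,
$s\sub a_\alpha$ for some $\alpha\in A_0$. Take $n\ge m$ with $s\sub n$ and
$a_\delta\sm n\sub a_\alpha$, and then $\beta\in A_1$ with $a_\beta\cap n=s$. We have
$\alpha<\beta$ and $a_\beta\sub s\cup(a_\delta\sm n)\sub a_\alpha$.
\end{proof}

With Corollary \ref{metr}, this gives the full answer to Problem \ref{pr:ctbl}.

\begin{cor}
The existence of a countable regular nonmetrizable monotonically Lindel\"of space is independent of
ZFC, and so is the existence of such a topological group. Both exist if $\fb=\aleph_1$, and neither
exists under OCA.\qed
\end{cor}

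For longer towers we use Hechler's forcing \cite{He}. Towers added generically in this way are also
considered in \cite{BC}.

\begin{thm}\label{char}
Let $\kappa$ be an uncountable regular cardinal with $\kappa^{\aleph_0}=\kappa$. In a ccc forcing
extension, $\fc=\kappa$ and there is a countable monotonically Lindel\"of group of character $\fc$.
\end{thm}
\begin{proof}
A condition $p$ consists of a finite set $F_p\sub\kappa$, a natural number $n_p$, and sets
$s^p_\alpha\sub n_p$ for $\alpha\in F_p$. A condition $q$ extends $p$ if $F_p\sub F_q$,
$n_p\le n_q$, and:
\begin{enumerate}
\item[(a)] $s^q_\alpha\cap n_p=s^p_\alpha$ for all $\alpha\in F_p$;
\item[(b)] $s^q_\beta\sm n_p\sub s^q_\alpha$ for all $\alpha<\beta$ in $F_p$.
\end{enumerate}
If $n_p=n_q$ and $s^p_\alpha=s^q_\alpha$ for all $\alpha\in F_p\cap F_q$, then $p$ and $q$ have a
common extension with domain $F_p\cup F_q$ and the same number $n_p$. We call it their union. By
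the $\Delta$-system Lemma, the forcing is ccc.

Each $\alpha<\kappa$ belongs to $F_p$ for densely many $p$. Let $a_\alpha$ be the union of the sets
$s^p_\alpha$ over the generic filter. By (b), $p$ forces that $a_\beta\sm n_p\sub a_\alpha$ for all
$\alpha<\beta$ in $F_p$. For any $\gamma\in F_p$, we can extend $p$ by increasing $n_p$ by one and
adding $n_p$ to $s^p_\alpha$ exactly when $\alpha\le\gamma$. By genericity, the sets $a_\alpha$ are
infinite and satisfy (1). In particular, they are distinct. As there are only
$\kappa^{\aleph_0}=\kappa$ nice names for reals, $\fc=\kappa$ in the extension.

To verify (2), let $p$ force that $(\dot\alpha_\xi)_{\xi<\omega_1}$ is a strictly increasing sequence
in $\kappa$. For each $\xi$, choose an extension $p_\xi$ of $p$ forcing $\dot\alpha_\xi=\alpha_\xi$,
where $\alpha_\xi\in F_{p_\xi}$. Pass to an uncountable set of indices on which the sets $F_{p_\xi}$
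form a $\Delta$-system, the conditions agree on its root, and $n=n_{p_\xi}$ and
$s=s^{p_\xi}_{\alpha_\xi}$ are constant. Take $\xi<\eta$ in this set, and let $q$ be the union of
$p_\xi$ and $p_\eta$. Since $q$ extends $p$, we have $\alpha_\xi<\alpha_\eta$. Thus $q$ forces that
\[
a_{\alpha_\eta}\sm n\sub a_{\alpha_\xi}\quad\text{and}\quad
a_{\alpha_\eta}\cap n=s=a_{\alpha_\xi}\cap n,
\]
and hence that $a_{\alpha_\eta}\sub a_{\alpha_\xi}$. So the generic sequence is a Suslin
$\kappa$-tower, and Proposition \ref{group} applies.
\end{proof}

\begin{cor}
The assertion that all regular monotonically Lindel\"of spaces have character at most $\aleph_1$ is
independent of ZFC.
\end{cor}
\begin{proof}
By Theorem \ref{weight}, it follows from the Continuum Hypothesis. For its failure, apply Theorem
\ref{char} with $\kappa=\fc^+$.
\end{proof}

Tsaban \cite{Ts} has recently constructed, from the Continuum Hypothesis, a regular hereditarily
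Lindel\"of space that is not a D-space. We were unable to decide the monotone counterpart.

\begin{prob}
Is every regular monotonically Lindel\"of space a D-space?
\end{prob}

\appendix

\section{Set-theoretic background}

We use the following form of the Erd\H{o}s--Rado Theorem. The proof is the standard one.

\begin{thm}[Erd\H{o}s--Rado \cite{ER}]\label{ER}
Let the pairs from a well-ordered set of order type $\fc^+$ be colored by natural numbers. Then
there is a homogeneous set of color $0$ and cardinality $\fc^+$, or a homogeneous set of some
positive color and order type $\omega_1$.
\end{thm}
\begin{proof}
We may assume that the set is $\fc^+$, and that the second alternative fails. For each
$\beta<\fc^+$ of cofinality $\omega_1$ and each $n>0$, choose a maximal set
$H_{\beta,n}\sub\beta$ such that all pairs from $H_{\beta,n}\cup\{\beta\}$ have color $n$. These sets
are countable, so $\bigcup_n H_{\beta,n}$ is bounded in $\beta$. By Fodor's Lemma, one bound
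$\gamma<\fc^+$ works for stationarily many $\beta$. There are at most $\fc$ sequences of countable
subsets of $\gamma$. Hence $(H_{\beta,n})_{n>0}$ is a fixed sequence $(H_n)_{n>0}$ for all $\beta$
in a stationary set $S$.

Suppose that $\alpha<\beta$ are in $S$, and that $\{\alpha,\beta\}$ has color $n>0$. Then
$\alpha\notin H_n$, and all pairs from $H_n\cup\{\alpha,\beta\}$ have color $n$. This contradicts
the maximality of $H_{\beta,n}$. Thus $S$ is homogeneous of color $0$.
\end{proof}

Only three facts about elementary submodels $M$ of $H_\theta$ are needed in Section 2; see Dow
\cite{Do} for an introduction.
\begin{enumerate}
\item An existential statement with parameters in $M$ that holds in $H_\theta$ has a witness in
$M$. In particular, sets definable in $H_\theta$ from elements of $M$ belong to $M$.
\item Every countable element of $M$ is a subset of $M$.
\item Every subset of $H_\theta$ of cardinality $\aleph_1$ is included in an elementary submodel of
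cardinality $\aleph_1$, and the union of a chain of elementary submodels is elementary.
\end{enumerate}
The first two are used in Lemma \ref{model}. The third provides the chain in the proof of Theorem
\ref{psi}.

\end{document}
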